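\documentclass[fleqn,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ins}{\triangleleft}
\newcommand{\id}{\mathbf{1}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\WO}{\mathcal{WO}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Part}[1]{\par\vspace{3ex}\noindent{\large\scshape Part #1}\par\nopagebreak}

\begin{document}

\title{A Short Proof of Coherence for Weak Cat-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operad, weak Cat-operad, coherence, tree, weak unit}

\begin{abstract}
\noindent In a weak Cat-operad the two associativity laws and the two
unit laws of a non-symmetric operad hold up to isomorphism. Do\v sen and
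Petri\'c gave equations for these isomorphisms and proved that they make
all diagrams of canonical arrows commute. We give a short and
self-contained proof of their theorem, with units and with generators of
all arities. The terms that build a tree are sorted by the edge at which
the last insertion is made. By induction each sort collapses to a point,
and the four coherence conditions for associativity then all say the same
thing, namely that a triangle commutes. Units are dealt with by adding a
unit at the root and at every leaf. The proof uses no polytopes, no
confluence argument and no earlier coherence theorem. It shows also that
one of the two coherence conditions for units is redundant.
\end{abstract}

\maketitle

\begin{tabbing}
\textbf{Contents}\\[1ex]
1.\hspace{.8em}\=\emph{Introduction}\\[.7ex]
\textsc{Part I}\\
2.\>\emph{Trees and terms}\\
3.\>\emph{The categories $\WO$ and $\WO^-$}\\[.7ex]
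\textsc{Part II}\\
4.\>\emph{The category $\cC/\cP$}\\
5.\>\emph{Coherence of $\WO^-$}\\[.7ex]
\textsc{Part III}\\
6.\>\emph{The category $\SO$}\\
7.\>\emph{$\SO$ and deletions --- Coherence of $\WO$}\\[.7ex]
\emph{References}
\end{tabbing}

\section{Introduction}

The operations of a non-symmetric operad are combined by inserting one of
them at an input of another. Insertion obeys two associativity laws, one
for insertions made on top of each other and one for insertions made side
by side, and two unit laws. In the \emph{weak Cat-operads} of Do\v sen and
Petri\'c \cite{DP15} the operations of each arity form a category, and
these four laws become natural isomorphisms $\beta$, $\theta$, $\mu$ and
$\lambda$. They are subject to four coherence conditions for associativity
and two for units. The main theorem of \cite{DP15} says that the weak
Cat-operad freely generated by a set of operations is a preorder: any two
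of its arrows with the same source and target are equal. When all the
generators are unary, this is Mac Lane's coherence theorem for monoidal
categories \cite{ML63}. Coherence for categorified cyclic operads is
proved in \cite{CO20} by reduction to it.

The proof in \cite{DP15} first treats $\beta$, $\mu$ and $\lambda$ by a
confluence argument modelled on Mac Lane's. It makes these arrows strict,
and then treats $\theta$ through normal forms for a generalization of the
standard presentation of symmetric groups. That paper suggests also a
proof through polytopes, which are realized in \cite{DP11} and studied
further in \cite{CIO19}.

The simplest proof known to us is the one along these lines given by
Curien and Laplante-Anfossi \cite{CL24a}, for structures without units.
It takes the realization of the polytopes, called operahedra, matches
their edges and two-dimensional faces with the generating arrows and the
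equations, and concludes by the Seifert--van Kampen theorem. The same
authors give a second proof by orienting the edges of the polytopes
\cite{CL24a}, and a third by term rewriting, with a termination proof and
an analysis of critical pairs \cite{CL24b}.

Our proof needs none of these tools, and it covers units. Its first
observation is that the four conditions for associativity are one
equation. A term builds a tree, and its last insertion creates one edge of
that tree. Arrows that act within the two arguments of the last insertion
are taken care of by induction, and may be treated as identities. There
remain one object for each inner edge and one generating arrow
$\sigma_{ba}$ from each edge $a$ to each other edge $b$. Each of the four
conditions now reads $\sigma_{ca}=\sigma_{cb}\circ\sigma_{ba}$. There are
four of them because there are four rooted trees with four nodes.

The second observation is that the triangle equation identifies at once
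all the ways of deleting a unit that has a vertex below it and a vertex
above it. Every unit of a tree can be put in that position by adding new
units at the root and at the leaves. So we need no auxiliary identities
for units. We do not even need the second condition for units, called
($\theta\mu$) in \cite{DP15}, which therefore follows from the other
equations. We have not seen this redundancy noted before.

Several ingredients are borrowed. Induction on the last operation is the
usual proof of the general associative law, and reduced words in Coxeter
groups are sorted in a similar way by an end letter (see \cite{BB05},
Section~3.3). Mac Lane disposes by induction of arrows that act within the
factors of a product, as one case of his confluence argument (see
\cite{ML98}, Section~VII.2; compare \cite{Y01}, Appendix~A). The
description of terms by successive cuts of a tree is in \cite{DP15}
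(Section~13) and \cite{CIO19}. The polytopes of \cite{DP11} are truncated
simplices, and our collapse may be pictured as undoing the truncations.
Turning a coherent family of arrows into identities is a standard device,
applied to another family in \cite{DP15} (Section~15). Adding a unit in
order to cancel it afterwards is the method by which Kelly \cite{K64}
shortened Mac Lane's list of axioms; we apply it to arbitrary arrows,
instead of to particular equations.

Part~I contains the definitions. Part~II proves coherence for $\beta$ and
$\theta$, and Part~III adds the units. No result of the works cited above
is used in the proofs.

\Part{I}

\section{Trees and terms}

Fix a set $G$ of \emph{generators}, each with an arity $n\geq 0$, and a
further symbol $\I$ of arity~$1$. A \emph{tree} is a finite planar rooted
tree with at least one vertex, whose vertices are labelled by members of
$G\cup\{\I\}$. A vertex whose label has arity $n$ has $n$ ordered input
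edges above it and one output edge below it. An edge is \emph{inner} when
it joins two vertices. The remaining edges are the \emph{root}, at the
bottom, and the \emph{leaves}. Isomorphic trees are identified; the
isomorphism is unique, so we may still speak of their vertices and edges.
Note that $\I$ labels a vertex just as a unary generator does.

For a leaf $a$ of $A$, the tree $A\ins_a B$ is obtained by gluing the root
of $B$ to $a$. The edges of $A$ and $B$ keep their names in $A\ins_a B$.
A \emph{subtree} is a nonempty connected set of vertices, taken with all
their edges. Cutting a tree at $k$ inner edges divides it into $k+1$
subtrees, which we call \emph{pieces}.

We define the \emph{terms} $f$ together with their trees $|f|$. Every
member of $G\cup\{\I\}$ is a term, whose tree has a single vertex with
that label. If $g$ and $f$ are terms and $a$ is a leaf of $|g|$, then
$g\ins_a f$ is a term, and $|g\ins_a f|=|g|\ins_a|f|$. The inner edge $a$
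of this tree is the \emph{main edge} of $g\ins_a f$. We say that $f$ is a
term \emph{for} $|f|$, and by the root and the leaves of $f$ we mean those
of $|f|$. The following restates the definition.

\begin{rem}\label{cut}
Let cutting $T$ at the inner edge $a$ give the lower piece $A$ and the
upper piece $B$. The terms for $T$ with main edge $a$ are exactly the
terms $g\ins_a f$ where $g$ is a term for $A$ and $f$ is a term for $B$.
In particular, by induction, there is a term for every tree, and every
inner edge is the main edge of some term.
\end{rem}

\section{The categories $\WO$ and $\WO^-$}

The objects of $\WO$ are the terms. Its \emph{basic} arrow terms are the
identities $\id_f\colon f\to f$, the arrow terms
\[
\begin{array}{ll}
\beta_{h,g,f}\colon(h\ins_b g)\ins_a f\to h\ins_b(g\ins_a f),
 &\text{$b$ a leaf of $h$ and $a$ a leaf of $g$},\\[.7ex]
\theta_{h,g,f}\colon(h\ins_b g)\ins_a f\to(h\ins_a f)\ins_b g,
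 &\text{$a$ and $b$ distinct leaves of $h$},\\[.7ex]
\mu_{f,a}\colon f\ins_a\I\to f,&\text{$a$ a leaf of $f$},\\[.7ex]
\lambda_f\colon\I\ins f\to f,&
\end{array}
\]
and $\beta^{-1}_{h,g,f}$, $\mu^{-1}_{f,a}$ and $\lambda^{-1}_f$, of the
converse types. The leaves $a$ and $b$ are part of the data, though we
often leave them unwritten. Arrow terms are closed under composition
$\circ$ and under insertion: $v\colon g\to g'$ and $u\colon f\to f'$ give
$v\ins_a u\colon g\ins_a f\to g'\ins_a f'$. The source and the target of
an arrow term have equally many leaves, and these are matched from left to
right.

The arrows of $\WO$ are the arrow terms modulo the least congruence for
$\circ$ and the insertions that contains the following equations. First we
have the equations of categories, and the \emph{functoriality} of
insertion:
\[
\id_g\ins\id_f=\id_{g\ins f},\qquad
(v_2\circ v_1)\ins(u_2\circ u_1)=(v_2\ins u_2)\circ(v_1\ins u_1).
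\]
Next, $\beta^{-1}$, $\mu^{-1}$ and $\lambda^{-1}$ are inverse to $\beta$,
$\mu$ and $\lambda$, and $\theta_{h,f,g}$ is inverse to $\theta_{h,g,f}$.
Then we have \emph{naturality}:
\[
\begin{array}{ll}
\beta\circ((w\ins v)\ins u)=(w\ins(v\ins u))\circ\beta,\qquad
 &\mu\circ(u\ins\id_\I)=u\circ\mu,\\[.7ex]
\theta\circ((w\ins v)\ins u)=((w\ins u)\ins v)\circ\theta,
 &\lambda\circ(\id_\I\ins u)=u\circ\lambda.
\end{array}
\]
The four conditions for associativity are equations between arrows with
source $((j\ins h)\ins g)\ins f$:
\[
\begin{array}{ll}
(\beta\ \mathit{pent})&
(\id_j\ins\beta_{h,g,f})\circ\beta_{j,h\ins g,f}\circ(\beta_{j,h,g}\ins\id_f)
=\beta_{j,h,g\ins f}\circ\beta_{j\ins h,g,f},\\[1ex]
(\theta\ \mathrm{YB})&
(\theta_{j,g,f}\ins\id_h)\circ\theta_{j\ins g,h,f}\circ(\theta_{j,h,g}\ins\id_f)
=\theta_{j\ins f,h,g}\circ(\theta_{j,h,f}\ins\id_g)\circ\theta_{j\ins h,g,f},\\[1ex]
(\beta\theta1)&
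(\id_j\ins\theta_{h,g,f})\circ\beta_{j,h\ins g,f}\circ(\beta_{j,h,g}\ins\id_f)
=\beta_{j,h\ins f,g}\circ(\beta_{j,h,f}\ins\id_g)\circ\theta_{j\ins h,g,f},\\[1ex]
(\beta\theta2)&
\theta_{j,h\ins g,f}\circ(\beta_{j,h,g}\ins\id_f)
=\beta_{j\ins f,h,g}\circ(\theta_{j,h,f}\ins\id_g)\circ\theta_{j\ins h,g,f}.
\end{array}
\]
In all four $h$ is inserted at a leaf of $j$. Each is imposed whenever $g$
and $f$ are placed as in the following table, with no restriction on the
left-to-right order of the leaves involved:
\[
\begin{array}{l|cccc}
&(\beta\ \mathit{pent})&(\theta\ \mathrm{YB})&(\beta\theta1)&(\beta\theta2)\\
\hline
\text{$g$ is inserted at a leaf of}&h&j&h&h\\
\text{$f$ is inserted at a leaf of}&g&j&h&j
\end{array}
\]
Finally, the two conditions for units are
\[
\begin{array}{ll}
(\beta\mu\lambda)\quad&
\beta_{h,\I,f}=(\id_h\ins_b\lambda_f^{-1})\circ(\mu_{h,b}\ins\id_f),\\[1ex]
(\theta\mu)&
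\theta_{h,\I,f}=\mu^{-1}_{h\ins_a f,b}\circ(\mu_{h,b}\ins_a\id_f).
\end{array}
\]

The category $\WO^-$ has the same objects, and is defined in the same way
without $\mu$, $\lambda$, their inverses and the equations that mention
them. In it $\I$ is just one more generator. Both categories are
groupoids, since the basic arrows are invertible and insertion is
functorial.

The category $\WO$ is the category $\WO_e$ of \cite{DP15}
(Sections~9--10), with the equations written without indices of
insertions, as in Sections~7--8 there. In \cite{DP15} a leaf is named by
the word that records which input is taken at each non-unary vertex on the
way up from the root. Distinct leaves get distinct words, and the
lexicographical order of the words is the left-to-right order of the
leaves, so the difference is one of notation only. The variant $\WO_u$
attaches such words, after an arbitrary common prefix, to the generators
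and units instead of the insertions, and consists of one copy of $\WO$ for
each prefix. The non-unitary category $\WO_e^-$ is the part of $\WO^-$ in
which $\I$ does not occur.

\begin{rem}
The proviso $a\neq b$ for $\theta$ is contained in the law
(\emph{assoc}~2) of \cite{DP15} (Section~2), and is tacit in the notation
with words. It is necessary. Without it a unary generator $x$ would give
an arrow $\theta_{h,x,x}$ from $(h\ins x)\ins x$ to itself. This would not
be an identity: if each occurrence of $\theta_{h,g,f}$ is weighted by the
product of the numbers of occurrences of generators in $g$ and in $f$,
then all the equations preserve the parity of the total weight.
\end{rem}

\Part{II}

\section{The category $\cC/\cP$}

We will use the following construction twice. Let $\cC$ be a groupoid, and
let $\cP$ be a subgroupoid that contains all the objects and is a
preorder. The objects of $\cC/\cP$ are the connected components of $\cP$.
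Its arrows are the classes
\[
[u]=\{p\circ u\circ q\mid p,q\text{ in }\cP\}
\]
of arrows $u$ of $\cC$. We put $[v]\circ[u]=[v\circ p\circ u]$, where $p$
is the unique arrow of $\cP$ from the target of $u$ to the source of $v$.
The uniqueness of $p$ makes this independent of the representatives. So
$\cC/\cP$ is a groupoid, and $u\mapsto[u]$ is a functor that sends the
arrows of $\cP$ to identities.

\begin{lem}\label{quot}
The functor $\cC\to\cC/\cP$ is full and faithful.
\end{lem}

\begin{proof}
Let $[u]$ go from the component of $f$ to the component of $g$. In $\cP$
there is exactly one $q$ from $f$ to the source of $u$, and exactly one
$p$ from the target of $u$ to $g$. So $[u]$ has exactly one member of type
$f\to g$.
\end{proof}

\section{Coherence of $\WO^-$}

The source and the target of an arrow of $\WO^-$ have the same tree. So
$\WO^-$ is the disjoint union of the groupoids $\WO^-(T)$, whose objects
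are the terms for $T$.

Call an arrow \emph{local} when it is of the form $v\ins u$, and a
\emph{shift} when it is of the form $\beta_{h,g,f}$, $\beta^{-1}_{h,g,f}$
or $\theta_{h,g,f}$. By the definition of arrow terms, every arrow is a
composite of identities, local arrows and shifts. Local arrows preserve
the main edge, and shifts change it in the following way.

\begin{rem}\label{shift}
Both $\beta_{h,g,f}$ and $\theta_{h,g,f}$ move the main edge from the root
of their third index $f$ to the root of their second index $g$.
\end{rem}

\begin{prop}\label{assoc}
For any two terms for a tree $T$ there is exactly one arrow of $\WO^-$
from the first to the second.
\end{prop}

\begin{proof}
We use induction on the number of vertices of $T$. If there is one vertex,
then there is one term, and the only arrow terms on it are composites of
its identity.

Let $T$ have more vertices. By functoriality, the local arrows form a
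subgroupoid $\cP$ of $\WO^-(T)$ that contains all the objects. By
Remark~\ref{cut} and the induction hypothesis, there is exactly one local
arrow from any term for $T$ to any term for $T$ with the same main edge.
So we may form $\cQ=\WO^-(T)/\cP$. The objects of $\cQ$ are the inner
edges of $T$, and its arrows are composites of classes of shifts. By
Lemma~\ref{quot}, it is enough to show that $\cQ$ has exactly one arrow
from $a$ to $b$, for all inner edges $a$ and $b$.

\smallskip
\emph{Two edges.} Let $a\neq b$, and cut $T$ at $a$ and $b$. A shift that
moves the main edge from $a$ to $b$ is a $\beta$ if $a$ lies above $b$, a
$\beta^{-1}$ if $b$ lies above $a$, and a $\theta$ if neither lies above
the other. Its indices are terms for the three pieces, in an order fixed
by Remark~\ref{shift}, and every choice of terms for the pieces gives such
a shift. By the induction hypothesis any two choices are joined by arrows
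$w$, $v$ and $u$, and naturality then says that the two shifts have the
same class. Call this class $\sigma_{ba}\colon a\to b$, and put
$\sigma_{aa}=\id_a$. The inverse of a shift is a shift, so
$\sigma_{ab}=\sigma_{ba}^{-1}$.

\smallskip
\emph{Three edges.} We claim that for all inner edges $a$, $b$ and $c$
\[
(\sigma)\qquad\sigma_{ca}=\sigma_{cb}\circ\sigma_{ba}.
\]
Since $\sigma_{ab}=\sigma_{ba}^{-1}$, this holds when two of the edges
coincide, and for three distinct edges it is enough to prove it for one
way of naming them $a$, $b$ and $c$.

Cut $T$ at the three edges. The four pieces are the nodes of a rooted
tree. If we disregard left and right, there are four such trees: a chain,
a node with three children, a node whose only child has two children, and
a node with two children of which one has a child. These are the four
columns of the table in Section~3. So we may choose terms $j$, $h$, $g$
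and $f$ for the pieces to which one of the four conditions for
associativity applies. Let $c$, $b$ and $a$ be the roots of $h$, $g$ and
$f$ respectively. Apart from local factors, the condition has one shift on
the left and two on the right, and by Remark~\ref{shift} they move the
main edge as follows:
\[
\begin{array}{l|l|ll}
&a\to c&b\to c&a\to b\\
\hline
(\beta\ \mathit{pent})&\beta_{j,h\ins g,f}&\beta_{j,h,g\ins f}&\beta_{j\ins h,g,f}\\
(\theta\ \mathrm{YB})&\theta_{j\ins g,h,f}&\theta_{j\ins f,h,g}&\theta_{j\ins h,g,f}\\
(\beta\theta1)&\beta_{j,h\ins g,f}&\beta_{j,h\ins f,g}&\theta_{j\ins h,g,f}\\
(\beta\theta2)&\theta_{j,h\ins g,f}&\beta_{j\ins f,h,g}&\theta_{j\ins h,g,f}
\end{array}
\]
In each case the image of the condition in $\cQ$ is $(\sigma)$.

By $(\sigma)$, every composite of classes of shifts that leads from $a$ to
$b$ is equal to $\sigma_{ba}$.
\end{proof}

\Part{III}

\section{The category $\SO$}

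Now let $\cP$ consist of the arrows of $\WO$ that can be written without
$\mu$, $\lambda$ and their inverses. The equations of $\WO^-$ hold in
$\WO$. So, by Proposition~\ref{assoc}, $\cP$ is a preorder, in which two
terms are connected exactly when they have the same tree. Put
$\SO=\WO/\cP$. Its objects are the trees.

Since $\cP$ is closed under insertions and insertions are functorial, the
clause $[v]\ins_a[u]=[v\ins_a u]$ defines functorial insertions in $\SO$.
The classes of $\beta$ and $\theta$ are identities. Hence the naturality
of $\beta$ and $\theta$ says that the arrows of $\SO$ satisfy both
associativity laws strictly. By the naturality of $\mu$ and $\lambda$, the
classes of $\mu_{f,a}$ and $\lambda_f$ depend on $f$ only through its
tree, and they are natural isomorphisms
$\mu_{A,a}\colon A\ins_a\I\to A$ and $\lambda_B\colon\I\ins B\to B$ of
$\SO$. The equation $(\beta\mu\lambda)$ becomes
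\[
(\mu\lambda)\qquad\mu_{A,a}\ins\id_B=\id_A\ins_a\lambda_B.
\]

As in any operad, a tree whose vertices are labelled by arrows of $\SO$ of
the appropriate arities has a composite, obtained by evaluating any term
for it. (Any two terms for a tree are interconvertible by the two
associativity laws, by Proposition~\ref{assoc}, which holds for every set
of generators.) This allows us to apply an arrow to a subtree. Let $R$ be
a subtree of $T$, and let $w\colon R\to R'$. Contract $R$ to one vertex
labelled by $w$, and label the other vertices of $T$ by their identities.
We write $T\langle w\rangle$ for the composite. It goes from $T$ to the
tree obtained by replacing $R$ with $R'$.

\begin{rem}\label{sub}
(i) Applying arrows to a subtree preserves identities and composition, and
hence inverses.

(ii) If the source of $w$ is a subtree of a subtree $S$ of $T$, then
$T\langle S\langle w\rangle\rangle=T\langle w\rangle$.

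(iii) Two arrows applied to subtrees without a common vertex may be
applied in either order, with the same composite.
\end{rem}

\noindent Here (i) is functoriality, and the two sides of (ii) are the
values of two terms for the same labelled tree. In (iii), by
functoriality, both orders give the composite of the tree in which both
subtrees are contracted and labelled by the two arrows.

\section{$\SO$ and deletions --- Coherence of $\WO$}

A \emph{unit} of a tree $T$ is a vertex $i$ labelled by $\I$. If $T$ has
other vertices, let $T-i$ be obtained by erasing $i$ and fusing its two
edges. A \emph{deletion} of $i$ is an arrow $T\to T-i$ of the form
\[
T\langle\mu_{A,a}\rangle\qquad\text{or}\qquad T\langle\lambda_B\rangle,
\]
where $A\ins_a\I$, respectively $\I\ins B$, is a subtree of $T$ in which
the displayed $\I$ is the vertex $i$.

\begin{lem}\label{gen}
Every arrow of $\SO$ is a composite, possibly empty, of deletions and
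inverses of deletions.
\end{lem}

\begin{proof}
The class of a basic arrow term is an identity, a deletion or the inverse
of a deletion. The composites in question are closed under composition. By
Remark~\ref{sub}(i) and (ii) they are closed under application to a
subtree, and hence under insertions, since
$v\ins u=(v\ins\id)\circ(\id\ins u)$.
\end{proof}

Call a unit \emph{interior} when both of its edges are inner.

\begin{lem}\label{one}
An interior unit $i$ of $T$ has exactly one deletion.
\end{lem}

\begin{proof}
There are deletions of both forms, because there is a vertex just below
$i$ and a vertex just above it. Take any one of each form. Then $A$, $i$
and $B$ together make a subtree of $T$, and Remark~\ref{sub}(ii) and
$(\mu\lambda)$ give
\[
T\langle\mu_{A,a}\rangle=T\langle\mu_{A,a}\ins\id_B\rangle
=T\langle\id_A\ins_a\lambda_B\rangle=T\langle\lambda_B\rangle.
\]
So all the deletions of $i$ are equal.
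\end{proof}

Write $d_i$ for this deletion. Call an arrow \emph{interior} when it is a
composite, possibly empty, of deletions of interior units and their
inverses.

\begin{lem}\label{int}
Any two interior arrows from $T$ to $T'$ are equal.
\end{lem}

\begin{proof}
Deleting an interior unit does not change which of the other units are
interior. Let $i$ and $k$ be distinct interior units of a tree, named so
that $k$ is not on the path from $i$ to the root. Let $x$ be the vertex
just below $i$, and $y$ the vertex just above $k$. The subtrees $\{x,i\}$
and $\{k,y\}$ have no common vertex. By Lemma~\ref{one} we may delete $i$
by applying $\mu$ to the first, and $k$ by applying $\lambda$ to the
second, whether or not the other unit has been deleted already. So
$d_k\circ d_i=d_i\circ d_k$, by Remark~\ref{sub}(iii).

Hence deleting all the interior units of a tree $T$, one after another,
gives an arrow $D_T$ that does not depend on their order. In particular
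$D_{T-i}\circ d_i=D_T$ for every interior unit $i$. It follows that
$D_{T'}\circ w=D_T$ for every interior arrow $w\colon T\to T'$, and so
$w=D_{T'}^{-1}\circ D_T$.
\end{proof}

We can now prove the theorem of Do\v sen and Petri\'c.

\begin{prop}[Coherence]\label{main}
The category $\WO$ is a preorder.
\end{prop}

\begin{proof}
By Lemma~\ref{quot} it is enough to show that any two arrows
$u,v\colon T\to T'$ of $\SO$ are equal. Let $T$ have $n\geq0$ leaves,
numbered from left to right. On the trees with $n$ leaves and the arrows
between them consider the functor
\[
F(w)=(\cdots((\id_\I\ins w)\ins_1\id_\I)\cdots)\ins_n\id_\I,
\]
which adds a unit under the root and a unit over each leaf. It is a
composite of $n+1$ functors, each isomorphic to the identity functor
through $\lambda$ or $\mu$. So $F$ is faithful.

Every edge of a tree $S$ is inner in $F(S)$, and for an arrow $w$ with
source $S$ we have $F(w)=F(S)\langle w\rangle$. So, by
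Remark~\ref{sub}(ii), $F$ takes every deletion to the deletion of an
interior unit. By Lemma~\ref{gen}, the arrows $F(u)$ and $F(v)$ are
interior, and by Lemma~\ref{int} they are equal. Hence $u=v$.
\end{proof}

So in every weak Cat-operad all diagrams of canonical arrows commute. The
proof gives a little more.

\begin{cor}
The equation $(\theta\mu)$ follows from the other equations of $\WO$.
\end{cor}

\begin{proof}
We have not used $(\theta\mu)$, so Proposition~\ref{main} holds for the
category defined without it. The two sides of $(\theta\mu)$ have the same
source and target.
\end{proof}

\end{document}
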